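\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}

\begin{document}

\title{Vortex expulsion and the trap dependence of Kibble-Zurek scaling exponents in Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the number of vortices left in an oblate Bose gas at the end of a thermal quench, including the outward drift that thermal friction causes while the condensate grows. The transport problem is solved for power-law traps and arbitrary smooth ramps. For slow quenches the vortex number is proportional to $e^{-r_0/r}$, where $r$ is the quench rate, and the causal area of the inhomogeneous Kibble-Zurek mechanism (IKZM) drops out. An exponent fitted between fixed vortex numbers then grows with the logarithm of an explicit geometric factor. We prove that, in this limit, an elongated quartic trap has a larger exponent than a harmonic trap. This is the ordering observed by Rabga \textit{et al.}, and it is opposite to the IKZM prediction. The exponential suppression is also proved for interacting point vortices without a kinetic closure. The same model gives larger exponents in the outer part of the sample at intermediate rates, and a factorized vortex number in two-step quenches. The comparison with existing data is semiquantitative.
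\end{abstract}

\maketitle

\section{Introduction}

The Kibble-Zurek (KZ) mechanism relates the density of topological defects formed in a continuous phase transition to the rate $r$ at which the transition is crossed~\cite{Kibble,Zurek}. For vortices in a uniform superfluid it gives a density proportional to $r^a$, with $a\approx2/3$.

In a trap the transition spreads outward as a front, and a slow front inherits its phase from the ordered region behind it~\cite{KV,DLZ}. The inhomogeneous KZ mechanism (IKZM) therefore restricts vortex formation to a causal area that shrinks as a power of $r$~\cite{dC11}. For the vortex number $N_v\propto r^{\alpha_{\rm KZ}}$, it predicts $\alpha_{\rm KZ}=7/3$ in a harmonic trap and $16/9$ when one axis is quartic. Corrections from the variation of the local quench rate were discussed in Refs.~\cite{dC11,dC13}.

Experiments with oblate $^{87}$Rb gases show the opposite trend. Rabga \textit{et al.}~\cite{Rabga} found $\alpha_{\rm KZ}=1.8(1)$ in an elongated harmonic trap, a consistent value in a nearly round one, and $2.6(1)$ in a trap with a quartic axis. They also found that the exponent increases toward the edge of the sample, as in Ref.~\cite{Kim22}, and that the vortex number depends strongly on the cooling rate well below the critical point, as in Ref.~\cite{Goo22}. They called for a suppression mechanism specific to the trap. We know of no published theory that produces the observed ordering.

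Vortex loss by thermal friction is a natural candidate. The outward drift of a trapped vortex is well established~\cite{FS,Jackson}, and decay in a stationary condensate has been described by rate equations and dissipative point-vortex models~\cite{Kwon,Moon,Kim16}. Loss has also been considered in KZ studies~\cite{dC11,Donadello,Liu,Ko}, mainly as a cause of saturation for fast quenches, and the exponent was found to be fairly insensitive to it. Indeed, one-body loss over a fixed waiting time only rescales $N_v$. In Ref.~\cite{Rabga}, however, vortices are counted after the entire ramp, whose duration is proportional to $1/r$.

In this paper, we follow the vortices through the growing condensate and obtain their final number. We show that no scaling exponent survives in the slow-quench limit, and we derive the exponent that a power-law fit returns, including its dependence on the trap. Geometry-dependent apparent exponents have also been reported in ferroelectrics, where grain size limits the correlation length~\cite{Haas}. Here the dependence arises after the defects have formed.

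Section~II defines the model and gives its solution. Section~III treats the breakdown of power-law scaling, the fitted exponents, their position dependence, and two-step quenches. Section~IV summarizes the results and their limits.

\section{Model Setup}

We measure energies in units of the final chemical potential and take the in-plane potential
\begin{equation}
V=(x/R_x)^2+|y/R_y|^n,\qquad n\ge2,
\end{equation}
with aspect ratio $\eta=R_y/R_x$. The Thomas-Fermi column density is proportional to $\epsilon^{3/2}$, where $\epsilon=\mu(t)-V$. Vortices are followed in the superfluid region $\epsilon>\hat\epsilon$, whose boundary we call the front. The constant $\hat\epsilon\in(0,1)$ is independent of $r$. The ramp takes $\mu$ from $\hat\epsilon$ to $1$, and vortices are counted at its end.

To leading order in $L=\ln(R_x/\xi)$, where $\xi$ is the healing length, a vortex of charge $\sigma=\pm1$ precesses along a density contour~\cite{SR}. Friction with a static thermal cloud~\cite{FS,Moon} adds an outward component, so that its velocity is
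\begin{equation}
\mathbf u_\sigma=\frac{c}{\epsilon}\Big(\nabla V+\frac{\sigma}{\gamma}\,\hat{\mathbf z}\times\nabla V\Big),\qquad c=\frac{3\gamma\hbar L}{4m}.
\label{eq:u}
\end{equation}
The friction coefficient $\gamma$ may vary with temperature during the ramp. We write the ramp as
\begin{equation}
\dot\mu=r\,c(\mu)\,\phi(\mu),
\end{equation}
where $c$ and $\phi$ are arbitrary smooth positive functions on $[\hat\epsilon,1]$, independent of $r$.

We label the contour $V=E$ by its enclosed area $A=A_1E^p$, where $p=1/2+1/n$, and define
\begin{equation}
B(A)=\oint|\nabla V|\,dl=\int_{V<E}\nabla^2V\,d^2x,\qquad G=B\frac{dE}{dA}.
\end{equation}
With $b=\nabla^2V(0)$, these traps have
\begin{equation}
B=bA\,(1+gE^{1-2/n}),\qquad g\ge0 .
\label{eq:B}
\end{equation}
For $n=2$, $A_1=\pi R_xR_y$, $b=2/R_x^2+2/R_y^2$, and $g=0$. For $n=4$, $A_1=3.496R_xR_y$, $b=2/R_x^2$, and $g=1.645/\eta^2$. The last two numerical constants are $4\int_0^1\sqrt{1-Y^4}\,dY$ and six times the mean of $Y^2$ with the weight $\sqrt{1-Y^4}$. Table~\ref{tab:traps} lists the parameters of the traps of Ref.~\cite{Rabga}.

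We take the weak-friction limit first, $\gamma\to0$ at fixed $r\phi$. Precession then makes the mean vortex density $\rho$ uniform on each contour. The flux through a contour is $cB\rho/\epsilon$, so
\begin{equation}
\partial_t\rho+\partial_A\Big(\frac{cB}{\epsilon}\rho\Big)=-\kappa c\rho^2 .
\label{eq:kin}
\end{equation}
The right side is a local form of the phenomenological annihilation term of Ref.~\cite{Kwon}. The constant $\kappa$ is of order $1/L$, since the attraction between vortices carries no logarithm. Thermal diffusion is neglected. Vortices enter with density $\hat\rho$ wherever the front outruns them, and they are lost when they overtake it.

We consider two opposite descriptions of vortex formation. In the \emph{dilute} case, $\kappa=0$ and $\hat\rho=\rho_1r^a$ with $0\le a\le1$. The vortices are born with the KZ density and move independently, so no annihilation model is needed. In the \emph{dense} case, $\kappa>0$ and $\hat\rho\to\infty$, so annihilation erases the initial density.

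Equation~(\ref{eq:kin}) is solved along its characteristics. With $d\theta=c\,dt/\epsilon$, they obey
\begin{equation}
\frac{dA}{d\theta}=B,\qquad \frac{d\mu}{d\theta}=r\phi\,\epsilon,\qquad \frac{d\epsilon}{d\theta}=r\phi\,\epsilon-G .
\label{eq:char}
\end{equation}
An area element that enters at $\theta_0$ expands by the factor
\begin{equation}
J=\exp\int_{\theta_0}^{\theta}\Big(\frac{dB}{dA}+\frac{G}{\epsilon}\Big)d\theta',
\end{equation}
and Eq.~(\ref{eq:kin}) becomes $d(\rho J)^{-1}/d\theta=\kappa\epsilon/J$. While the front sweeps an area $dA_0$, it captures $\hat\rho f\,dA_0$ vortices, where $f=1-G/(r\phi\hat\epsilon)$ is its speed relative to the vortices divided by its own speed. Hence
\begin{equation}
N_v=\int_S\frac{f\,dA_0}{\hat\rho^{-1}+\kappa Q},\qquad Q=\int_{\theta_0}^{\theta_f}\frac{\epsilon}{J}\,d\theta .
\label{eq:exact}
\end{equation}
Here $\theta_f$ marks the end of the ramp, and $S$ is the set of entry areas with $f>0$ whose characteristics remain in the superfluid until then.

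For numerical illustrations we use $\hat\epsilon=0.2$. This value follows from placing the front where the column density reaches the Nelson-Kosterlitz value $4/\lambda_T^2$~\cite{NK}. With $\lambda_T\approx0.3\,\mu$m~\cite{Kim22} and the peak column densities of $360$--$880\,\mu{\rm m}^{-2}$ implied by Ref.~\cite{Rabga}, that criterion gives $\hat\epsilon=0.14$--$0.25$. The general results below hold for any $\hat\epsilon$.

\begin{table}[t]
\caption{\label{tab:traps}Traps A, D, and C of Ref.~\cite{Rabga}. Radii are in $\mu$m, areas in $10^4\,\mu{\rm m}^2$, and $b$ in $10^{-4}\,\mu{\rm m}^{-2}$. The area $\mathcal A$ is given by Eq.~(\ref{eq:area}) with $\hat\epsilon=0.2$. The last two columns show the limiting shift of $\alpha_{\rm KZ}$ relative to trap A, from Eq.~(\ref{eq:shift}), with $a=2/3$ in the dilute case. Trap B is omitted because its axial potential is not specified as a power law.}
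\begin{ruledtabular}
\begin{tabular}{lccccccc}
Trap & $n$ & $R_x,R_y$ & $A_1$ & $b$ & $\mathcal A$ & Dilute & Dense\\
\hline
A & 2 & 76, 87 & 2.08 & 6.10 & 0.747 & 0 & 0\\
D & 2 & 57, 153 & 2.74 & 7.01 & 0.985 & 0.37 & 0.42\\
C & 4 & 65, 244 & 5.54 & 4.73 & 2.31 & 0.96 & 0.87
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results and Discussion}

\subsection{Breakdown of power-law scaling}

The strength of the expulsion is measured by
\begin{equation}
X=\int\frac{cb}{\mu}\,dt=\frac{r_0}{r},\qquad r_0=b\,\Theta(1),
\end{equation}
where $\Theta(\mu)=\int_{\hat\epsilon}^{\mu}d\mu'/[\mu'\phi(\mu')]$. At the trap center $J=e^{b\Theta(\mu)/r}$, so the final central density satisfies
\begin{equation}
\frac1{\rho_c}=\frac{e^{r_0/r}}{\hat\rho}+\frac{\kappa}{r}\int_{\hat\epsilon}^1e^{[r_0-b\Theta(\mu)]/r}\frac{d\mu}{\phi}.
\label{eq:center}
\end{equation}
Expanding the exponentials expresses $1/\rho_c$ as a sum of powers $r^{-j}$ with positive coefficients. Regard the terms as weights for $j$. The local exponent $\alpha_c=d\ln\rho_c/d\ln r$ then obeys
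\begin{equation}
\alpha_c=\langle j\rangle,\qquad \frac{d\alpha_c}{d\ln r}=-{\rm Var}(j)<0 .
\label{eq:concave}
\end{equation}
For every ramp, therefore, the central exponent increases strictly and without bound as the quench slows.

For the total vortex number, our main result is that as $r\to0$
\begin{equation}
N_v=N_*\,X^{-a}\,e^{-X+h(r)} .
\label{eq:main}
\end{equation}
In the dilute case $N_*=\rho_1r_0^a\mathcal A$. In the dense case $N_*=b\mathcal A/(\kappa\hat\epsilon)$, and $a$ is to be read as zero. The effective area is
\begin{equation}
\mathcal A=A_s\exp\int_0^{A_s}\Big[\frac{b(1-E)}{B}-\frac1A\Big]dA,
\label{eq:area}
\end{equation}
where $A_s=A_1(1-\hat\epsilon)^p$ is the final superfluid area. It does not depend on the ramp or the friction. The remainder has $h(0)=0$ and satisfies
\begin{equation}
|h(r')-h(r)|\le C(r'-r)+Ce^{-\delta/r'}
\label{eq:lip}
\end{equation}
for small $r'>r\ge0$, with positive constants $C$ and $\delta$. We need this bound because a fitted exponent is a slope.

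We derive Eq.~(\ref{eq:main}) in three steps. By Eq.~(\ref{eq:B}), $dB/dA\ge B/A\ge b$ and $G\ge bE$. Also, $E$, $G$, $B/A-b$, and $dB/dA-b$ are all $O(A^s)$ for some $s>0$. We call a term negligible if it is $O(e^{-\delta/r})$ for some $\delta>0$.

\emph{Origin of the survivors.} Follow the characteristic that ends at $A=A_s$, $\mu=1$ backward, and set $\tau=\theta_f-\theta$. For small $r$, Eq.~(\ref{eq:char}) gives $d\epsilon/d\theta<0$ at its end, so the backward path enters the superfluid. There $\mu$ falls at a rate of at least $r\phi_{\min}\hat\epsilon$. The path must therefore meet the front again, at some $\tau_e$, with area $A_e$ and chemical potential $\mu_e$.

At that point $d\epsilon/d\theta\ge0$, so $G(A_e)=O(r)$ and $\mu_e=\hat\epsilon+E(A_e)=\hat\epsilon+O(r)$. Since $|d\mu/d\tau|\le r\phi_{\max}$, we have $\tau_e\ge2\delta_0/r$, where $\delta_0=(1-\hat\epsilon)/(4\phi_{\max})$. Moreover, $B\ge bA$ implies
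\begin{equation}
A(\tau)\le A_se^{-b\tau}.
\label{eq:contract}
\end{equation}
Thus $A_e$ and $\mu_e-\hat\epsilon$ are negligible. Characteristics do not cross, so $S=(0,A_e)$, and $1-f$ is negligible on $S$.

\emph{Size of the surviving area.} Along the same path, $d\ln A/d\theta=B/A$ and $d\Theta/d\theta=r(1-E/\mu)$. Integration gives the identity
\begin{align}
\ln\frac{A_s}{A_e}&=X-\frac{b\Theta(\mu_e)}{r}+K(r),\\
K(r)&=\int_0^{\tau_e}\Big(\frac BA-b+\frac{bE}{\mu}\Big)d\tau .
\end{align}
The term containing $\Theta(\mu_e)$ is negligible. The function $A(\tau)$ does not depend on $r$, and Eq.~(\ref{eq:contract}) makes the integrand of $K$ of order $e^{-sb\tau}$. The integrand depends on $r$ only through the solution of $d\mu/d\tau=-r\phi(\mu)(\mu-E)$ with $\mu(0)=1$.

For $\tau\le\delta_0/r'$, Gronwall's inequality gives $|\mu_{r'}(\tau)-\mu_r(\tau)|\le C(r'-r)\tau$. Larger $\tau$ contribute $O(e^{-\delta/r'})$ to either integral. Hence $K$ obeys the bound~(\ref{eq:lip}). This includes $r=0$, for which $\mu\equiv1$ and $\tau_e=\infty$. Substituting $|d\tau|=dA/B$ shows that $A_se^{-K(0)}=\mathcal A$. Up to a negligible relative error,
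\begin{equation}
A_e=\mathcal A\,e^{-X+K(0)-K(r)} .
\end{equation}
Multiplication by $\hat\rho=\rho_1r_0^aX^{-a}$ proves the dilute case.

\emph{Annihilation.} Every characteristic in $S$ lasts at least $2\delta_0/r$ in $\theta$ and ends at $A\le A_s$. Its area is therefore negligible for $u=\theta-\theta_0\le\delta_0/r$. On this interval, $J=e^{bu}$ and $\epsilon=M(ru)$ up to negligible relative errors, where $M'=M\phi(M)$ and $M(0)=\hat\epsilon$. The rest of the path contributes negligibly to $Q$, because $J\ge e^{bu}$ and $\epsilon\le1$. Uniformly on $S$,
\begin{equation}
Q=\int_0^{\delta_0/r}M(ru)\,e^{-bu}du+O(e^{-\delta/r}).
\end{equation}
Since $M'$ is bounded, $Q$ tends to $\hat\epsilon/b$ and obeys the bound~(\ref{eq:lip}). Equation~(\ref{eq:exact}) then proves the dense case.

The first step has a direct consequence for the IKZM. All survivors are born in an exponentially small area around the center. Restricting their formation to a causal area that shrinks as any power of $r$ leaves Eq.~(\ref{eq:main}) unchanged. The factor that distinguishes $7/3$ from $16/9$ is thus absent from the final count at slow rates.

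The exponential suppression does not depend on orbit averaging or on the annihilation term in Eq.~(\ref{eq:kin}). To show this, consider interacting vortices with velocities
\begin{equation}
\dot{\mathbf x}_i=\mathbf u_{\sigma_i}+\sum_{j\ne i}\big(\sigma_j\hat{\mathbf z}\times{}+\gamma\sigma_i\sigma_j\big)\nabla W(\mathbf x_i-\mathbf x_j).
\label{eq:Nbody}
\end{equation}
Here $W$ is smooth and radial, equals $(\hbar/m)\ln|\mathbf x|$ for $|\mathbf x|\ge\xi$, and has $\nabla^2W\ge0$ in the core. A vortex is removed at the front, and an opposite-sign pair is removed at separation $\xi$. Let $P_k$ be the probability density of configurations with exactly $k$ vortices. Suppose that at some $\mu_1<1$ there are at most $N_0$ vortices, that the $P_k$ are bounded, and that no vortices are added later. Then at the end of the ramp
\begin{equation}
{\rm Prob}(k\text{ vortices})\le C\,e^{-kb[\Theta(1)-\Theta(\mu_1)]/r}.
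\label{eq:Nbound}
\end{equation}
The constant $C$ depends on $N_0$ and on the initial bounds, but not on $r$.

The proof uses the expansion of phase-space volume. All rotational terms in Eq.~(\ref{eq:Nbody}) are divergence free. The frictional pair term has zero divergence for opposite signs, which are always farther apart than $\xi$, and nonnegative divergence for like signs. Finally,
\begin{equation}
\nabla\cdot\mathbf u_\sigma=c\Big(\frac{\nabla^2V}{\epsilon}+\frac{|\nabla V|^2}{\epsilon^2}\Big)\ge\frac{cb}{\mu}\equiv\Lambda .
\end{equation}
By the Liouville equation, $P_k$ decays along the flow at a rate of at least $k\Lambda$, apart from a gain due to removals from the sectors $k+1$ and $k+2$.

The vortex speeds and the measures of the removal surfaces are bounded, and the outward motion of the front only lowers the exit flux. The gain is therefore at most $C_1(m_{k+1}+m_{k+2})$, where $m_k=\sup P_k$. With $Y(t)=\int_{t_1}^t\Lambda\,dt'$,
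\begin{equation}
e^{kY}m_k(t)\le m_k(t_1)+C_1\!\int_{t_1}^t\! e^{kY}(m_{k+1}+m_{k+2})\,dt' .
\end{equation}
The gain vanishes for $k=N_0$, and $\int e^{-Y}dt\le1/\Lambda_{\min}$. Downward induction in $k$ gives $m_k\le C_ke^{-kY}$. Integration over the bounded configuration space yields Eq.~(\ref{eq:Nbound}). Under these assumptions the mean vortex number falls faster than every power of $r$, at any fixed friction strength.

\subsection{Fitted scaling exponents}

The fitting range in Ref.~\cite{Rabga} is bounded by $N_v\approx1$ and by the onset of saturation. We model such a fit by the slope between two fixed vortex numbers $N_l<N_h$, reached at rates $r_l$ and $r_h$:
\begin{equation}
\alpha_{\rm KZ}=\frac{\ln(N_h/N_l)}{\ln(r_h/r_l)} .
\end{equation}
Let $N_*\to\infty$ through the overall factor $\rho_1$ or $1/\kappa$, so that both rates lie in the slow regime. Equation~(\ref{eq:main}) gives
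\begin{equation}
\ln\frac{N_h}{N_l}=X_l-X_h+a\ln\frac{X_l}{X_h}+h(r_h)-h(r_l).
\end{equation}
Thus $X_l-X_h\to\ln(N_h/N_l)$. Writing $\bar X=(X_l+X_h)/2$, we have $r_h-r_l=O(\bar X^{-2})$, and by Eq.~(\ref{eq:lip}) the difference of the remainders is of the same order. Also $\ln(r_h/r_l)=(X_l-X_h)\bar X^{-1}[1+O(\bar X^{-2})]$. It follows that
\begin{align}
\alpha_{\rm KZ}&=a+\bar X+O(1/\bar X),\label{eq:alpha}\\
\bar X+a\ln\bar X&=\ln\frac{N_*}{\sqrt{N_lN_h}}+O(1/\bar X),\label{eq:Xbar}
\end{align}
where the second line is the average of the logarithm of Eq.~(\ref{eq:main}) over the two end points.

Now compare two traps with the same $\hat\epsilon$, $\phi$, formation parameters, $N_l$, and $N_h$. By Eq.~(\ref{eq:Xbar}), $\bar X'-\bar X$ stays bounded, so $\ln(\bar X'/\bar X)\to0$. Therefore
\begin{equation}
\alpha'_{\rm KZ}-\alpha_{\rm KZ}\longrightarrow\ln\frac{\mathcal A'}{\mathcal A}+q\ln\frac{b'}{b},
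\label{eq:shift}
\end{equation}
with $q=a$ in the dilute case and $q=1$ in the dense case. The friction, the ramp shape, and the magnitude of the birth density have all canceled.

To find the sign, let $w=(1-\hat\epsilon)e^{-(1-\hat\epsilon)}$, so that $w<1/e$. For harmonic and quartic axes, Eq.~(\ref{eq:area}) gives
\begin{equation}
\mathcal A_2=\pi R_xR_y\,w,\qquad \mathcal A_4=3.496\,R_xR_y\,w^{3/4}e^{-d},
\end{equation}
where
\begin{equation}
0\le d=\frac{3g}{4}\int_0^{1-\hat\epsilon}\frac{(1-E)\,dE}{\sqrt E\,(1+g\sqrt E)}\le g .
\end{equation}
Take a quartic trap of aspect ratio $\eta$, and a harmonic trap with the same $R_x$ and any aspect ratio $\eta_0\in[1,\eta]$. The ratio $b_4/b_2=1/(1+\eta_0^{-2})$ is less than one, so $q=1$ is the least favorable case. The limiting shift obeys
\begin{align}
\alpha^{(4)}_{\rm KZ}-\alpha^{(2)}_{\rm KZ}&\ge\ln\frac{3.496}{\pi}+\frac14-g+\ln\frac{\eta}{\eta_0+\eta_0^{-1}}\nonumber\\
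&\ge0.356-\frac{2.65}{\eta^2}.
\label{eq:reversal}
\end{align}
For $\eta\ge2.8$, the quartic trap therefore has the larger exponent, whatever the ramp and the value of $\hat\epsilon$, and even at equal aspect ratio. The IKZM predicts a shift of $-5/9$. The reversal occurs because the flatter trap holds more vortices at a given $X$. It reaches a given count only at larger $X$, where the curve is steeper.

For a central count, an ordering holds at all rates. Equation~(\ref{eq:center}) has the form $\rho_c=b^qF(r/b)$, with $F$ independent of the trap. By Eq.~(\ref{eq:concave}), the exponent at a fixed value of $A_1\rho_c$ increases strictly with $A_1b^q$. For every $q\in[0,1]$, this orders the traps as A, D, C.

The limiting shifts for these traps are given in Table~\ref{tab:traps}. The shift from D to C is $0.5$--$0.6$, compared with the measured $0.8\pm0.14$. The limit also gives a shift of $0.4$ from A to D, which was not observed. These numbers should not be read as a fit. The experiments have $X$ of order one, where the shifts can be much smaller, and differences in $\hat\epsilon$ or friction between the samples can matter as much as their geometry.

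A rough estimate shows that expulsion can be strong enough. Goo \textit{et al.}~\cite{Goo21} measured a decay rate of $0.07\,{\rm s}^{-1}$ in trap C after a slow quench, at about $50$~nK. We identify this with the final value of $cb$. Suppose that $\gamma$ is proportional to temperature, and that the temperature falls linearly from $370$~nK~\cite{Kim22} while $\mu$ rises linearly from $0$ to $1$. This stage occupies $0.82$ of the quench time $t_q$, so
\begin{equation}
X\approx(0.07\,{\rm s}^{-1})(0.82\,t_q)\int_{0.2}^1\Big(\frac{7.4}{\mu}-6.4\Big)d\mu\approx\frac{t_q}{2.6\,{\rm s}} .
\end{equation}
At $t_q=6$~s, Eq.~(\ref{eq:alpha}) gives an exponent near $3.0$, compared with $2.6(1)$~\cite{Rabga} and $2.9(2)$~\cite{Goo21}. The estimate depends on the assumed friction law: a constant $\gamma$ would give only $X\approx0.55$.

\subsection{Position-dependent exponents}

The dilute case can be solved at all rates for a harmonic trap of any aspect ratio, provided that $\phi$ is constant. Let $\lambda=b/(r\phi)$, so that $X=\lambda\ln(1/\hat\epsilon)$. Equation~(\ref{eq:char}) becomes $dE/d\mu=\lambda E/(\mu-E)$, which conserves
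\begin{equation}
I(\mu,E)=\Big(\mu-\frac{E}{1-\lambda}\Big)E^{-1/\lambda},
\end{equation}
or $I=\mu/E+\ln E$ when $\lambda=1$. A vortex that ends on the contour $E$ entered at the smallest positive root $E_0$ of $I(E_0+\hat\epsilon,E_0)=I(1,E)$. Since $f=1-\lambda E_0/\hat\epsilon$, the final number inside that contour is
\begin{equation}
N(E)=\hat\rho A_1\Big(E_0-\frac{\lambda E_0^2}{2\hat\epsilon}\Big).
\label{eq:harm}
\end{equation}
Here $\hat\rho$ is the same at all entry points, with no causal cutoff.

\begin{table}[t]
\caption{\label{tab:harm}Total vortex number in a harmonic trap from Eq.~(\ref{eq:harm}), with $\hat\epsilon=0.2$ and $a=2/3$. The fourth column is the slow-quench form $w\hat\epsilon^{\lambda}$. Each exponent is the slope between its row and the preceding one.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\lambda$ & $E_0$ & $N_v/(\hat\rho A_1)$ & Asymptotic & $\alpha_{\rm KZ}$\\
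\hline
1/4 & 4/5 & 0.400 & 0.240 & \\
1/2 & 4/15 & 0.178 & 0.161 & 1.84\\
1 & 0.0773 & 0.0624 & 0.0719 & 2.18\\
2 & 1/80 & 0.0117 & 0.0144 & 3.08
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:harm} shows the total count. Its exponent rises from $1.8$ to $3.1$ over a factor of eight in the quench rate, which covers the measured range. At the three slower rates, the asymptotic form is within $25\%$ of the exact count.

We next divide the sample at half the Thomas-Fermi radius, $E=1/4$. For $\lambda=1/4$ and $1/2$, the entry levels are $E_0=0.1702$ and $0.1075$, and the inner counts are $0.1521\hat\rho A_1$ and $0.0931\hat\rho A_1$. Over this interval,
\begin{equation}
(\alpha_{\rm inner},\,\alpha_{\rm outer},\,\alpha_{\rm total})=(1.4,\,2.2,\,1.8).
\end{equation}
The values measured in trap D are $1.2(1)$, $2.1(1)$, and $1.8(1)$~\cite{Rabga}. We chose the interval that matches the total exponent, and the dividing contour is also our choice. The comparison nevertheless shows that transport alone can produce a splitting of the observed size. A larger outer exponent is therefore not by itself evidence for the causality effect.

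\subsection{Two-step quenches}

Suppose that the rate changes from $r_1$ to $r_2$ at $\mu=\mu_m\in(\hat\epsilon,1)$, and let $r_2\to0$ at fixed $r_1$. During the second step, a backward characteristic can meet the front only where $\mu=\hat\epsilon+O(r_2)$, which is below $\mu_m$. All survivors are thus already present at the switch. By Eq.~(\ref{eq:contract}), they then occupy an exponentially small central area, in which the density tends to its central value $\rho_m(r_1)$.

The remaining two steps of the derivation of Eq.~(\ref{eq:main}) apply with the initial values $(\hat\epsilon,\hat\rho)$ replaced by $(\mu_m,\rho_m)$ and with $A_s$ unchanged. They give
\begin{equation}
N_v(r_1,r_2)=\frac{\mathcal A\,e^{-r_{02}/r_2}}{\rho_m^{-1}(r_1)+\kappa\mu_m/b}\,[1+o(1)],
\end{equation}
where $r_{02}=b[\Theta(1)-\Theta(\mu_m)]$.

The vortex number is a function of $r_1$ times a function of $r_2$, even with annihilation. This is the factorization seen for slow second steps in Refs.~\cite{Goo22,Rabga} and attributed there to early coarsening. Our result also relates the second-step exponent $\beta_2$ to $\alpha_{\rm KZ}$, a question left open in Ref.~\cite{Rabga}. If both are fitted over the same interval of slow rates with a fixed end-point ratio, then
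\begin{equation}
\frac{\beta_2}{\alpha_{\rm KZ}}\longrightarrow\frac{r_{02}}{r_0}.
\end{equation}
This is the fraction of the expulsion that occurs after the switch. For constant $\phi$ it equals $\ln\mu_m/\ln\hat\epsilon$. Taking $\mu$ linear in the trap depth gives $\mu_m\approx0.31$ for trap D and a ratio of $0.72$, compared with the measured $0.64(5)$. The comparison is only indicative, since the experiment is not deep in the slow regime.

\section{Conclusion}

We have solved a transport model for vortices in a growing trapped condensate. For slow quenches the final vortex number follows Eq.~(\ref{eq:main}), and the causal area of the IKZM does not enter. Differences between fitted exponents tend to the geometric expression~(\ref{eq:shift}). By Eq.~(\ref{eq:reversal}), flattening the axis of an elongated trap raises the exponent, as observed in Ref.~\cite{Rabga}. The exponential suppression also holds for interacting point vortices.

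These results are established within the stated models. We have not shown that expulsion accounts quantitatively for the difference between traps C and D, which would require the friction of each sample along its ramp. Nor do we address saturation at fast quenches, for which there is evidence of coarsening before vortices form~\cite{Goo21,Interf}. The Poissonian counts of Ref.~\cite{Goo21} favor the dilute case, because independent loss preserves a Poisson distribution. That work also found the variance decaying faster than the mean during a later hold, which independent loss does not reproduce.

The mechanism can be tested by measuring the decay rate $\Lambda$ of a dilute vortex sample at several trap depths along the ramp. This determines $X=\int\Lambda\,dt$ and, through Eq.~(\ref{eq:alpha}), the slow-quench exponent with no adjustable parameter. The fitted exponent should also keep increasing as the fitting range is moved to slower quenches.

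\end{document}
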